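\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large \bf The Picard group of the moduli space of parabolic principal bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\section{Introduction}

Let $G$ be a simple, simply-connected complex algebraic group, and let $C$ be a smooth projective complex curve of genus $g$ with $n$ marked points carrying parabolic weights $\mu=(\mu_1,\dots,\mu_n)$. The line bundles $\cL(\ell,\lambda)$ on the stack of quasi-parabolic $G$-bundles are indexed by a level $\ell\in\Z$ and weights $\lambda=(\lambda_1,\dots,\lambda_n)$ [LS], [S]. We determine which of them descend to the moduli space $M_\mu$ of semistable bundles, and hence the Picard group of $M_\mu$. For $n=0$ this was done in [BK]. Other earlier work is described in Remark 3.11.

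Write $\Lambda\supset Q\supset Q^\vee$ for the weight lattice, the root lattice and the lattice spanned by the long roots, and $\vartheta$ for the highest root. Let $\Gamma$ be the intersection of all finite index sublattices of $Q$ that are spanned by roots, and let $d(\alpha)$ be the order of a root $\alpha$ in $Q/\Gamma$. Kumar computed $\Gamma$ in [K, Theorem 3.10]. His list can be rewritten as follows.
\[
\begin{array}{l|l|c|c}
\text{type}&\Gamma&d(\text{long root})&d(\text{short root})\\\hline
A_r&Q&1&\\
B_r\ (r\ge3)&2Q&2&2\\
C_r\ (r\ge2)&2\Lambda&1&2\\
D_4&2\Lambda&2&\\
D_r\ (r\ge5)&2Q+2\Z\omega_1&2&\\
G_2&2Q^\vee&2&6\\
F_4&6Q^\vee&6&12\\
E_6&6\Lambda&6&\\
E_7&12\Lambda&12&\\
E_8&60\Lambda&60&
\end{array}
\]

\paragraph*{Theorem 3.7} {\it For $g\ge1$, the line bundle $\cL(\ell,\lambda)$ descends to $M_\mu$ if and only if the following four conditions hold.
\begin{enumerate}
\item[(i)] $d(\vartheta)$ divides $\ell$.
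\item[(ii)] $d(\alpha_j)$ divides $(\lambda_i,\alpha_j^\vee)$ for every $i$ and every simple root $\alpha_j$.
\item[(iii)] $\lambda_1+\dots+\lambda_n\in\Gamma$.
\item[(iv)] For every fundamental weight $\omega_j$ and all $u_1,\dots,u_n$ in the Weyl group such that $a=\sum_i(\omega_j,u_i\mu_i)$ is an integer, $\sum_i(\omega_j,u_i\lambda_i)=a\ell$.
\end{enumerate}
For $g\ge2$, the group of such pairs $(\ell,\lambda)$ is isomorphic to $\Pic M_\mu$.}

\medskip
From this we classify the locally factorial spaces $M_\mu$ and compute the Cartier index of the canonical class (Theorem 3.9). In particular, for an exceptional group and full flags at $n\geq 1$ points, $M_\mu$ is never Gorenstein when $g\ge2$, although it always is when $n=0$.

Bushek [Bu] gave sufficient conditions for descent to the GIT quotients of $(G/B)^3$. He asked whether they are the best conditions that hold uniformly across all GIT classes. Our last result finds the best such lattice.

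\paragraph*{Theorem 3.10} {\it Let $n\ge3$. An ample line bundle $L(\lambda)$ on $(G/B)^n$ which satisfies (ii) and (iii) descends to its GIT quotient by $G$. Conversely, if all the ample members of a finite index subgroup of $\Lambda^n$ descend, then the whole subgroup satisfies (ii) and (iii).}

\section{Notation}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. We write $\Phi$ for the roots, $\alpha_1,\dots,\alpha_r$ for the simple roots, $\omega_1,\dots,\omega_r$ for the fundamental weights (numbered as in [Bo]), $W$ for the Weyl group, $w_0$ for its longest element, $\rho$ for the half sum of positive roots and $h^\vee$ for the dual Coxeter number. The invariant form is normalized by $(\vartheta,\vartheta)=2$. It identifies the cocharacter lattice of $T$ with $Q^\vee$, and we have
\[
\sum_{\beta\in\Phi}(\beta,\delta)\beta=2h^\vee\delta \qquad(\delta\in\Lambda_\R).
\]
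The character of $T$ given by $\gamma\in\Lambda$ is $e^\gamma$. For a connected subgroup $S\supset T$, its roots are $\Phi_S$. If $\omega$ is $W$-conjugate to a fundamental weight, $R(\omega)$ is the maximal parabolic subgroup with roots $\{\beta:(\beta,\omega)\ge0\}$. For $t\in T$ the centralizer $Z_G(t)$ is connected, since $G$ is simply-connected. We call $t$ {\it isolated} if $Z_G(t)$ is semisimple.

The marked points are $x_1,\dots,x_n$. Each $\mu_i$ is a nonzero dominant element of $\Lambda_\Q$ with $(\mu_i,\vartheta)<1$. Let $P_i\supset B$ have roots $\{\beta:(\beta,\mu_i)\ge0\}$, and let $\Lambda_i\subset\Lambda$ be its character group. The smooth stack $\cP$ classifies $G$-bundles $E$ on $C$ with points $\varphi_i\in E_{x_i}/P_i$. Put
\[
N=\Z\oplus\Lambda_1\oplus\dots\oplus\Lambda_n,\qquad \xi_\mu=(1,\mu)\in N_\Q .
\]
For $\xi=(\ell,\lambda)\in N_\R$, $\delta\in Q^\vee$ and $u\in W^n$, put
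\[
\gamma_{\delta,u}(\xi)=\ell\delta+\sum_i u_i\lambda_i .
\]
Since $(\omega_j,Q^\vee)=\Z$, condition (iv) says that every linear form $(\omega_j,\gamma_{\delta,u}(\cdot))$ which vanishes at $\xi_\mu$ also vanishes at $\xi$. We call $\mu$ {\it generic} if every $\xi\in N$ satisfies (iv).

A $T$-bundle $F$ has degree $\delta\in Q^\vee$ if $\deg F(\C_\gamma)=(\gamma,\delta)$ for all $\gamma\in\Lambda$. Let $S\supset T$ be a connected subgroup. We denote by $\cP_S(\delta,u)$ the stack of $S$-bundles $F$, of the topological type induced from such a $T$-bundle, together with points
\[
\varphi_i\in F_{x_i}\times^S(Su_iP_i/P_i).
\]
It is smooth and nonempty, and it is connected if $S$ is reductive. Extension of the structure group maps it to $\cP$.

A point of $\cP$ is {\it semistable} if $(\omega,\gamma_{\delta,u}(\xi_\mu))\le0$ whenever the point comes from some $\cP_{R(\omega)}(\delta,u)$. It is {\it stable} if all these inequalities are strict. This is the definition of [TW, \S2]. We use three known facts.

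\begin{enumerate}
\item[(F1)] ([LS], [S]) Let $\cD$ be the positive generator of the Picard group of the stack of $G$-bundles, and let $\cL_i(\lambda_i)$ have fiber $\varphi_i\times^{P_i}\C_{-\lambda_i}$. Then
$\xi\mapsto\cL(\xi)=\cD^{\ell}\otimes\bigotimes_i\cL_i(\lambda_i)$
is an isomorphism $N\simeq\Pic\cP$. Moreover $\cD^{2h^\vee}\simeq\det R\Gamma(C,\operatorname{ad}E)^{-1}$.
\item[(F2)] ([TW, \S2], [T, \S9], [AHH, \S8]) The semistable locus $\cP^{ss}$ is open. If nonempty, it has a good moduli space $q:\cP^{ss}\to M_\mu$, which is a normal projective variety. The stable locus is open. A stable point has a finite automorphism group and is the only point in its fiber of $q$.
\item[(F3)] ([TW, \S2]) An unstable point has a unique canonical reduction. Enlarging it to a maximal parabolic subgroup gives a reduction that violates semistability and is preserved by all automorphisms.
\end{enumerate}

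A line bundle {\it descends} if its restriction to $\cP^{ss}$ is a pull-back under $q$.

\section{Proofs}

\begin{lemma}
(a) A weight $\gamma$ lies in $\Gamma$ iff $e^\gamma(t)=1$ for all isolated $t\in T$.

(b) For every $\Psi\subset\Phi$, we have $\Gamma\cap\R\Psi\subset\Z\Psi$.

(c) An element $\xi\in N$ satisfies (i), (ii) and (iii) iff $\gamma_{\delta,u}(\xi)\in\Gamma$ for all $\delta$ and $u$.
\end{lemma}

\pf (a) If $t$ is isolated, the roots trivial on $t$ span a lattice of finite index in $Q$, and this lattice contains $\Gamma$. Conversely, let $\gamma\notin\Z\Psi$, where $\Psi\subset\Phi$ spans $\Lambda_\R$. Some $t\in T$ is killed by $\Psi$ and not by $\gamma$, and such a $t$ is isolated.

(b) Choose roots $\Psi'$ forming a basis of a complement of $\R\Psi$. Then $\Gamma\subset\Z\Psi\oplus\Z\Psi'$. An element of this sum that lies in $\R\Psi$ has no second component.

(c) The lattice $\Gamma$ is $W$-stable, and the orbit $W\vartheta$ spans $Q^\vee$. So (i) means that $\ell Q^\vee\subset\Gamma$. Condition (ii) says that $\lambda_i-s\lambda_i\in\Gamma$ for each simple reflection $s$. By induction on length, this is equivalent to $\lambda_i-w\lambda_i\in\Gamma$ for all $w\in W$. The assertion follows by comparing $\gamma_{\delta,u}(\xi)$ with $\gamma_{0,1}(\xi)=\sum\lambda_i$. \done

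For $H=Z_G(t)$ and a parabolic subgroup $P\supset T$, recall that the fixed locus of $t$ in $G/P$ is the union of the closed orbits $HwP/P$, $w\in W$. The center $Z(H)$ fixes these orbits pointwise. It therefore acts by automorphisms on every point of $\cP_H(\delta,u)$.

\begin{lemma}
Let $s$ be a semisimple automorphism of a point of $\cP$. Then there is a $t\in T$ such that the point comes from some $\cP_H(\delta,u)$ with $H=Z_G(t)$, and $s$ is the automorphism given by $t$.
\end{lemma}

\pf The values of $s$ on the fibers of $E$ are semisimple. Class functions of $G$ take constant values on them, because $C$ is projective. So they all lie in the conjugacy class $G/H$ of one element $t\in T$. Thus $s$ is a section of $E/H$, that is, a reduction of $E$ to $H$, and $s$ acts on it as $t$. Each $\varphi_i$ is fixed by $s$, so it lies in one of the orbits $Hu_iP_i/P_i$. \done

\begin{lemma}
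Let $H=Z_G(t)$. At every point of $\cP_H(\delta,u)$, the group $Z(H)$ acts on the fiber of $\cL(\xi)$ through $e^{-\gamma_{\delta,u}(\xi)}$.
\end{lemma}

\pf The character is locally constant and the stack is connected. So we may take the point induced by a $T$-bundle of degree $\delta$, with $\varphi_i=u_iP_i$. All of $T$ acts on this point, and it acts on the fiber of $\cL_i(\lambda_i)$ with weight $-u_i\lambda_i$. By Riemann--Roch, its weight on $\det R\Gamma(C,\operatorname{ad}E)$ is
\[
\sum_{\beta\in\Phi}\bigl((\beta,\delta)+1-g\bigr)\beta=2h^\vee\delta .
\]
As $\Lambda$ is torsion-free, (F1) shows that its weight on the fiber of $\cD$ is $-\delta$. \done

We next compare dimensions. Riemann--Roch for the adjoint bundle gives
\[
\dim\cP_S(\delta,u)=(g-1)\dim S-\sum_{\beta\in\Phi_S}(\beta,\delta)+\sum_i\#\{\beta\in\Phi_S:(\beta,u_i\mu_i)<0\}. \leqno{(1)}
\]
For $S\subset S'$, the map $\cP_S(\delta,u)\to\cP_{S'}(\delta,u)$ is representable. Hence, on any smooth chart of finite type, its image is a countable union of locally closed subvarieties whose codimension is at least the difference of the two dimensions. A closed set covered by countably many complex subvarieties of codimension at least $c$ has itself codimension at least $c$. We use this without further mention.

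\begin{lemma}
Let $H=Z_G(t)$, let $R\supset T$ be a maximal parabolic subgroup of $H$, and let $\Psi$ be the set of roots of its unipotent radical. Put $y_{i,\beta}=(\beta,u_i\mu_i)$. Then $\dim\cP_H(\delta,u)-\dim\cP_R(\delta,u)$ equals
\[
(g-1)|\Psi|+\sum_{\beta\in\Psi}\bigl(\beta,\gamma_{\delta,u}(\xi_\mu)\bigr)+\sum_i\sum_{\beta\in\Psi}\bigl(\lceil y_{i,\beta}\rceil-y_{i,\beta}\bigr). \leqno{(2)}
\]
\end{lemma}

\pf The set $\Phi_H$ is the disjoint union of $\Phi_R$ and $-\Psi$, and its elements sum to zero. By (1), the difference is
\[
(g-1)|\Psi|+\sum_{\beta\in\Psi}(\beta,\delta)+\sum_i\#\{\beta\in\Psi:y_{i,\beta}>0\}.
\]
Since $|y_{i,\beta}|<1$, the last count is $\sum_{\beta\in\Psi}\lceil y_{i,\beta}\rceil$. Substituting $\delta=\gamma_{\delta,u}(\xi_\mu)-\sum u_i\mu_i$ gives (2). \done

The next lemma decides which automorphisms occur on the semistable locus. We use the fact that a subspace spanned by roots is $W$-conjugate to the span of a set of simple roots [Bo, Ch.~VI, \S1.7]. Consequently,
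\[
\R\Phi_H\ \text{is an intersection of hyperplanes }(v\omega_j)^\perp,\quad v\in W. \leqno{(3)}
\]

\begin{lemma}
Let $H=Z_G(t)$.

(a) If $\gamma_{\delta,u}(\xi_\mu)\notin\R\Phi_H$, every point of $\cP_H(\delta,u)$ is unstable in $\cP$.

(b) If $\gamma_{\delta,u}(\xi_\mu)\in\R\Phi_H$ and $g\ge1$, the points of $\cP_H(\delta,u)$ that are unstable in $\cP$ form a closed substack of codimension at least $g$. In particular, semistable points exist.
\end{lemma}

\pf (a) By (3), there is a conjugate $\omega$ of a fundamental weight which is orthogonal to $\Phi_H$ but not to $\gamma_{\delta,u}(\xi_\mu)$. Both $R(\omega)$ and $R(-\omega)$ contain $H$. One of the two induced reductions violates semistability.

(b) Take a point with underlying $H$-bundle $F$, and suppose that it is unstable in $\cP$. By (F3), it has a destabilizing reduction to some $R(\omega)$ which is preserved by $t$. This reduction is a section of $F\times^H(G/R(\omega))^t$. As $C$ is connected, the section stays in a single $H$-orbit. After replacing $\omega$ by a $W$-conjugate, it is therefore a reduction of $F$ to the parabolic subgroup $R'=H\cap R(\omega)$ of $H$.

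By the Bruhat decomposition for $H$, our point now comes from some $\cP_{R'}(\delta',u')$. Here $\delta'-\delta$ lies in the coroot lattice of $H$, and $u_i'u_i^{-1}$ lies in the Weyl group of $H$. The vector $\pi=\gamma_{\delta',u'}(\xi_\mu)$ thus satisfies
\[
\pi\in\R\Phi_H,\qquad(\omega,\pi)>0 .
\]

Choose positive roots in $\Phi_H$ for which $\omega$ is dominant. The orthogonal projection of $\omega$ to $\R\Phi_H$ is $\sum c_k\varpi_k$, where the $\varpi_k$ are the fundamental weights of $\Phi_H$ and $c_k\ge0$. For some $k$ we have both $c_k>0$ and $(\varpi_k,\pi)>0$. Let $R$ be the maximal parabolic subgroup of $H$ belonging to $\varpi_k$. It contains $R'$, so the point comes from $\cP_R(\delta',u')$.

The roots of the unipotent radical of $R$ sum to a positive multiple of $\varpi_k$. Hence, in (2) applied to $(\delta',u')$, the second term is positive. The third term is nonnegative and the total is an integer, so the total is at least $(g-1)|\Psi|+1\ge g$. Finally, $\cP_H(\delta',u')=\cP_H(\delta,u)$, and there are only countably many triples $(R,\delta',u')$. \done

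We need Kempf's descent lemma [DN, Theorem 2.3], in the form given in [A, Theorem 10.3].

\begin{lemma}
For a good moduli space of a stack of finite type over $\C$, pull-back identifies the Picard group of the space with the group of line bundles on the stack on whose fibers all automorphism groups act trivially.
\end{lemma}

Characters are trivial on unipotent elements. By the Jordan decomposition, it is enough to test semisimple automorphisms.

\begin{theorem}
Let $\Pi_\mu\subset N$ be the subgroup defined by conditions (i)--(iv) of the introduction.

(a) In any genus, $\cL(\xi)$ descends to $M_\mu$ for all $\xi\in\Pi_\mu$.

(b) If $g\ge1$ and $\cL(\xi)$ descends, then $\xi\in\Pi_\mu$.

(c) The resulting map $\Pi_\mu\to\Pic M_\mu$ is surjective for $g\ge1$ and bijective for $g\ge2$.
\end{theorem}

\pf (a) Let $s$ be a semisimple automorphism of a semistable point, and take $t,H,\delta,u$ as in Lemma 3.2. By Lemma 3.5(a), $\gamma_{\delta,u}(\xi_\mu)\in\R\Phi_H$. For $v\in W$ we have
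\[
(v\omega_j,\gamma_{\delta,u}(\cdot))=(\omega_j,\gamma_{v^{-1}\delta,\,v^{-1}u}(\cdot)).
\]
So (3) and condition (iv) give $\gamma_{\delta,u}(\xi)\in\R\Phi_H$. By Lemma 3.1(c), this weight also lies in $\Gamma$. By Lemma 3.1(b), it lies in $\Z\Phi_H$ and is therefore trivial on $t$. Lemma 3.3 shows that $s$ acts trivially on the fiber of $\cL(\xi)$, and Lemma 3.6 gives descent.

(b) First let $t$ be isolated and $H=Z_G(t)$. Then $\R\Phi_H=\Lambda_\R$, so by Lemma 3.5(b) every $\cP_H(\delta,u)$ has a semistable point. Lemmas 3.3 and 3.6 give $e^{\gamma_{\delta,u}(\xi)}(t)=1$. This holds for all isolated $t$ and all $\delta,u$. By Lemma 3.1(a) and (c), conditions (i)--(iii) follow.

Next suppose that $(\omega_j,\gamma_{\delta,u}(\xi_\mu))=0$. Let $H\supset T$ be the Levi subgroup of $R(\omega_j)$. It is the centralizer of a general element of $Z(H)^\circ$, and $\R\Phi_H=\omega_j^\perp$. Again $\cP_H(\delta,u)$ has a semistable point. So $\gamma_{\delta,u}(\xi)$ is trivial on $Z(H)$, and hence orthogonal to $\omega_j$. This is (iv).

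(c) By Lemma 3.5(b) with $H=G$, the complement of $\cP^{ss}$ has codimension at least $g$. As $\cP$ is smooth, restriction $\Pic\cP\to\Pic\cP^{ss}$ is surjective for $g\ge1$ and bijective for $g\ge2$. Now combine (F1), Lemma 3.6, (a) and (b). \done

To apply this to the singularities of $M_\mu$, we compute its divisor class group. Let $2\rho_i$ be the sum of the roots of the unipotent radical of $P_i$.

\begin{lemma}
Let $g\ge2$ and $n\ge1$. Then
\[
\Cl M_\mu\simeq\Pi_0:=\{(\ell,\lambda)\in N:\textstyle\sum\lambda_i\in Q\},
\]
and $\Pic M_\mu\to\Cl M_\mu$ is the inclusion $\Pi_\mu\subset\Pi_0$. The anticanonical class is $(2h^\vee,2\rho_1,\dots,2\rho_n)$.
\end{lemma}

\pf Let $\cU\subset\cP$ be the open substack of stable points with automorphism group $Z(G)$. We claim that its complement has codimension at least two.

A point which is not stable comes from some $\cP_{R(\omega)}(\delta,u)$ with $(\omega,\gamma_{\delta,u}(\xi_\mu))\ge0$. The second term of (2) is then nonnegative. The set $\Psi$ spans $\Lambda_\R$ because $G$ is simple, and $\mu_1\ne0$. So some $y_{1,\beta}$ is nonzero, and the third term is positive. Thus (2) is at least $g$.

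A stable point outside $\cU$ has a noncentral automorphism of finite order. By Lemma 3.2, it comes from some $\cP_H(\delta,u)$ with $H\ne G$ reductive. By (1), the codimension is at least $(g-1)(\dim G-\dim H)\ge2$. This proves the claim.

By (F2), $U=q(\cU)$ is open and $\cU=q^{-1}(U)$. The map $\cU\to U$ is a gerbe under the finite group $Z(G)$, so $U$ is smooth. The complement of $U$ contains no divisor. Indeed, such a divisor would be Cartier near its generic point, and its preimage would contain a divisor of $\cP$ disjoint from $\cU$. Hence $\Cl M_\mu=\Pic U$ and $\Pic\cU=N$.

The center acts on $\cL(\xi)$ through $e^{-\sum\lambda_i}$, so Lemma 3.6 gives $\Pic U=\Pi_0$. The canonical bundle of $U$ pulls back to that of $\cP$. The latter is $\det R\Gamma(C,\operatorname{ad}E)\otimes\bigotimes_i\cL_i(-2\rho_i)$, and (F1) finishes the proof. \done

\begin{theorem}
Let $g\ge2$ and $n\ge1$.

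(a) $M_\mu$ is $\Q$-factorial iff $\mu$ is generic.

(b) $M_\mu$ is locally factorial iff $\mu$ is generic and one of the following holds:
\begin{itemize}
\item $G=SL_{r+1}$;
\item $G=Sp_{2r}$, $n=1$, and $G/P_1$ is the Grassmannian of isotropic subspaces of some odd dimension;
\item $G=Sp_{2r}$ with $r$ odd, and every $G/P_i$ is the Lagrangian Grassmannian.
\end{itemize}

(c) The canonical class is $\Q$-Cartier iff $(h^\vee,\rho_1,\dots,\rho_n)$ satisfies (iv). Suppose that this holds and that all $P_i=B$. Then its Cartier index is
\[
\begin{array}{c|c|c|c|c|c|c|c}
A_r,\,C_r,\,D_r&B_r,\ n\text{ even}&B_r,\ n\text{ odd}&G_2&F_4&E_6&E_7&E_8\\\hline
1&1&2&3&6&3&6&30
\end{array}
\]
where $r\ge3$ in type $B_r$.
\end{theorem}

The hypothesis in (c) holds for generic $\mu$, and also for the anticanonical weights $\mu_i=\rho/h^\vee$.

\medskip
\pf (a) Conditions (i)--(iii) define a subgroup of finite index in $\Pi_0$, while (iv) defines a linear subspace of $N_\R$. So $\Pi_0/\Pi_\mu$ is finite exactly when this subspace is all of $N_\R$.

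(b) We must decide when $\Pi_\mu=\Pi_0$. By (a), we may assume that $\mu$ is generic. Since $(1,0)\in\Pi_0$, equality forces $d(\vartheta)=1$, so $G$ has type $A$ or $C$. In type $A$ we have $\Gamma=Q$, and equality holds.

In type $C_r$ with $r\ge2$, write $\lambda_i=\sum_j\lambda_{ij}\omega_j$. Let $J$ be the set of pairs $(i,j)$ with $\omega_j\in\Lambda_i$; these index the coordinates on $\bigoplus\Lambda_i$. Then
\begin{align*}
\Pi_0&:\quad \textstyle\sum_{i,j}j\lambda_{ij}\ \text{is even},\\
\Pi_\mu&:\quad \lambda_{ij}\ \text{is even for }j<r,\ \text{and}\ \textstyle\sum_i\lambda_{ir}\ \text{is even}.
\end{align*}
If $J$ contains a pair with $j$ even, the corresponding basis vector lies in $\Pi_0$ and not in $\Pi_\mu$. So suppose that every $j$ which occurs is odd. Then $\Pi_0$ is generated by $(1,0)$, the doubles of the basis vectors, and the sums of two distinct basis vectors. The generators of the first two kinds lie in $\Pi_\mu$. One of the third kind does so iff both pairs have $j=r$. Equality therefore holds iff $J$ has one element or all its pairs have $j=r$. These are the two symplectic cases listed.

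(c) The first assertion follows as in (a). The index is the least $k\ge1$ for which $k(2h^\vee,2\rho,\dots,2\rho)$ satisfies (i)--(iii). Condition (ii) says that $d(\alpha)$ divides $2k$ for every root $\alpha$, and this implies (i). Given (ii), the table in the introduction shows that $2kn\rho\in\Gamma$ in all types other than $B_r$. In type $B_r$ we have $\Gamma=2Q$ and $\rho\notin Q$, so (iii) holds iff $kn$ is even. \done

We turn to products of flag varieties. For $\lambda\in\Lambda^n$, let $L(\lambda)$ be the exterior product of the bundles $G\times^B\C_{-\lambda_i}$ on $X=(G/B)^n$. It is ample when all $\lambda_i$ are regular dominant. In that case we say that it {\it descends} if it descends to the GIT quotient of $X$ that it defines. Write $\gamma_u(\lambda)=\sum u_i\lambda_i$.

\begin{theorem}
Let $n\ge3$, and let $\Pi\subset\Lambda^n$ be the subgroup defined by (ii) and (iii).

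(a) Every ample $L(\lambda)$ with $\lambda\in\Pi$ descends.

(b) Let $\Pi'\subset\Lambda^n$ be a subgroup of finite index such that every ample $L(\lambda)$ with $\lambda\in\Pi'$ descends. Then $\Pi'\subset\Pi$.
\end{theorem}

\pf (a) Let $x$ be a semistable point fixed by a semisimple element $t$. After a translation, $t\in T$. With $H=Z_G(t)$, the point $x$ lies in $\prod Hu_iB/B$ for some $u$. So $Z(H)$ fixes $x$ and acts on the fiber through $e^{-\gamma_u(\lambda)}$. Some power of $L(\lambda)$ has an invariant section not vanishing at $x$, whence $\gamma_u(\lambda)\in\R\Phi_H$. By Lemma 3.1(b) and (c), $\gamma_u(\lambda)\in\Z\Phi_H$. Thus $t$ acts trivially, and Lemma 3.6 applies.

(b) Fix an isolated $t\in T$ and $v\in W$. Put $H=Z_G(t)$ and $u=(1,w_0,v,1,\dots,1)$. Let $K$ be a maximal compact subgroup of $G$ containing the maximal compact subgroup of $T$, and put $K_H=K\cap H$. Regard $\Lambda_\R$ as a subspace of $i\operatorname{Lie}K_H$, with orthogonal projection $p$. Let $\Omega$ be the cone of regular dominant $\lambda\in\Lambda_\R^n$ such that
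\[
\sum_i\Ad(k_i)\,u_i\lambda_i=0\quad\text{for some }k_1,\dots,k_n\in K_H. \leqno{(4)}
\]

We show that $\Omega$ has interior points. An element $A\in i\operatorname{Lie}K_H$ near the open dominant chamber is $K_H$-conjugate to a unique element $e(A)$ of that chamber. The map $e$ is smooth, and its differential at points of the chamber is $p$. Take $k\in K_H$, a regular dominant $\lambda_1$, and sufficiently small regular dominant $\lambda_3,\dots,\lambda_n$. Then
\[
\lambda_2=-w_0\,e\bigl(\lambda_1+\Ad(k)v\lambda_3+\lambda_4+\dots+\lambda_n\bigr) \leqno{(5)}
\]
completes them to a point of $\Omega$.

By Kostant's convexity theorem [Ko], the image of $k\mapsto p(\Ad(k)v\rho)$ is the convex hull of the orbit of $v\rho$ under the Weyl group of $H$. This hull has interior points, since $H$ is semisimple and $v\rho$ is regular. By Sard's theorem, the map is a submersion at some $k_0$. Take $\lambda_1=\rho$, $\lambda_3=\epsilon\rho$ and $\lambda_i=\epsilon^2\rho$ for $i\ge4$. The derivative of (5) in $k$ at $k_0$ is then $-\epsilon w_0$ times a small perturbation of that surjective derivative. So it is surjective for small $\epsilon>0$. Hence $(\lambda_1,\lambda_3,\dots,\lambda_n,k)\mapsto\lambda$ is a submersion at this point, and $\Omega$ contains a nonempty open cone.

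Now let $\lambda\in\Omega\cap\Pi'$. By (4), the point $(k_iu_iB)_i$ is a zero of the moment map, so it is semistable. It is fixed by $t$, and descent gives $e^{\gamma_u(\lambda)}(t)=1$. The points of $\Pi'$ in a nonempty open cone generate $\Pi'$, so this equality holds on all of $\Pi'$. Varying $t$ and $v$, we get from Lemma 3.1(a) that
\[
\lambda_1+w_0\lambda_2+v\lambda_3+\lambda_4+\dots+\lambda_n\in\Gamma\qquad(\lambda\in\Pi',\ v\in W).
\]
Subtraction gives $\lambda_3-v\lambda_3\in\Gamma$. The same argument applies after any relabeling of the factors, so (ii) holds for every $i$. The displayed relation then reduces to (iii). \done

\begin{remark}
{\rm For $n=0$, the Picard group was found by Drezet and Narasimhan [DN] for $SL_{r+1}$, and in general by Boysal and Kumar [BK] following [KN] and [BLS]. The Gorenstein property for $n=0$ is in [KN]. The use of bundles with extra automorphisms to obstruct descent goes back to [BLS], and the dimension count in Lemma 3.4 is the usual one for Harder--Narasimhan strata.

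With marked points, Pauly [P] proved descent of the polarizing line bundle for $SL_{r+1}$. Zhang and Zhou [ZZ] have shown that $M_\mu$ is of Fano type for $g\ge3$.

The lattice $\Gamma$, and the device of completing a set of roots used in Lemma 3.1(b), are due to Kumar [K]. Bushek [Bu] applied both to $(G/B)^3$. His results give Theorem 3.10(a) for $n=3$ in all types except $C_r$, where he needs $\lambda_i\in2\Lambda$. Theorem 3.10 shows that his lattice can be enlarged in type $C_r$ and in no other type, provided that in types $G_2$ and $F_4$ one takes his condition $\lambda_i\in\Gamma$.

In genus zero, some of the stacks $\cP_H(\delta,u)$ have no semistable points. Conditions (i)--(iv) are then sufficient, but we do not claim that they are necessary for each individual $\mu$.}
\end{remark}

\end{document}
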